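\documentclass[11pt, a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[british]{babel}
\usepackage{tikz}
\usepackage{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{expl}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}

\newcommand*{\abs}[1]{\lvert #1\rvert}

\title{Crux and long cycles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $c_\alpha(G)$ be the least order of a subgraph of $G$ whose average degree is at least $\alpha$ times that of $G$. Haslegrave, Hu, Kim, Liu, Luan and Wang used sublinear expanders to show that $G$ has a cycle of length at least $\frac{1-\alpha}{16000}c_\alpha(G)$, where an edge counts as a cycle of length one. We prove this from first principles with $16000$ replaced by $2$, the best constant for the theorem as stated. The proof takes a smallest dense subgraph and, inside it, a smallest large set hanging from a path. It uses no expanders, search trees or randomness.
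\end{abstract}

\section{Introduction}
Degree conditions for long cycles go back to Dirac~\cite{Dirac} and to Erd\H{o}s and Gallai~\cite{EG}. The latter showed that a graph of average degree $d\ge 2$ has a cycle of length greater than $d$. Disjoint cliques show that one cannot do better in general, so a longer cycle can be expected only when small dense subgraphs are absent.

\subsection{Motivations}
Haslegrave, Hu, Kim, Liu, Luan and Wang~\cite{HHKLLW} quantified this absence as follows. Here $d(G)$ is the average degree of $G$.

\begin{defn}[Crux]
Let $0<\alpha<1$. An \emph{$\alpha$-crux} of a graph $G$ is a subgraph $F$ with $d(F)\ge\alpha\cdot d(G)$. The smallest order of an $\alpha$-crux of $G$ is denoted by $c_\alpha(G)$.
\end{defn}

For a graph $G$ with at least one edge, let $\ell(G)$ be the length of a longest cycle. As in~\cite{HHKLLW}, an edge counts as a cycle of length one, so $\ell(G)=1$ for a forest. The main theorem of that paper~\cite[Theorem~1.2]{HHKLLW} is the inequality
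\begin{equation}\label{eq:original}
\ell(G)\ge\frac{1-\alpha}{16000}\cdot c_\alpha(G).
\end{equation}
Its proof combines two tools. One extracts a sublinear expander of nearly the same average degree~\cite{HKL,KSz}. The other is Krivelevich's theorem on cycles in locally expanding graphs~\cite[Theorem~1]{Kri}.

The closest earlier work, and the simplest earlier route to such a bound that we know of, is a second theorem of Krivelevich~\cite[Theorem~2]{Kri}, on locally sparse graphs. It predates the crux. Applied with $c_1=d(G)/2$, $c_2=\alpha c_1$ and $k=c_\alpha(G)-1$, it gives
\begin{equation}\label{eq:kri}
\ell(G)\ge\frac{\alpha^{-1/2}-1}{2}\bigl(c_\alpha(G)-3\bigr)+1,
\end{equation}
provided that $\alpha d(G)>2$ and the right-hand side is at least $3$. Krivelevich first passes to a minimal dense subgraph, and then uses three auxiliary propositions:
\begin{itemize}
\item every edge joins an ancestor to a descendant in a depth-first search tree;
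\item a descent in a rooted tree, followed by a greedy selection, finds sibling subtrees of roughly prescribed total order;
\item a random subset of prescribed size inherits a definite share of the edges.
\end{itemize}
The purpose of this note is to give a proof that needs neither expanders nor any of these three propositions.

\subsection{Crux and cycles}
We prove~\eqref{eq:original} in the following stronger form.

\begin{theorem}\label{thm:crux}
Let $0<\alpha<1$. Every graph $G$ with at least one edge satisfies
\[\ell(G)>\frac{1-\alpha}{2}\cdot c_\alpha(G).\]
\end{theorem}

The idea is to consider sets that \emph{hang} from a path (Definition~\ref{def:hang}). Such a set has at most $\ell(G)$ neighbours, and it is the union of one vertex and two smaller hanging sets. A smallest hanging set of size at least $s$ therefore has size less than $2s+1$. This observation replaces the search tree, the descent and the greedy selection. We then choose $s$ in terms of $\ell(G)$, so that the set and its neighbours already form an $\alpha$-crux. This removes the random sampling and the side conditions of~\eqref{eq:kri}.

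\begin{rmk}
Two ideas are taken from~\cite{Kri}: passing to a minimal dense subgraph, and closing a cycle through a set whose neighbours lie on a path. The statement of Lemma~\ref{lem:hang} below is essentially the connected case of~\cite[Theorem~1]{Kri}, whose proof Krivelevich credits in part to Alon. Anastos~\cite{Ana} recently recorded a variant for sets that become connected on adding one vertex, again proved by depth-first search. Extending a path into a component of its complement is familiar from Gy\'arf\'as's path argument~\cite{Gya}. Our contribution is the proof of the lemma by splitting a smallest set, and the direct passage from the lemma to the crux.
\end{rmk}

The factor $1/2$ in Theorem~\ref{thm:crux} cannot be raised to a larger absolute constant: we have $\ell(K_2)=1$ and $c_\alpha(K_2)=2$, and $\alpha$ may tend to $0$. This obstruction is of course degenerate. For long cycles, the imbalanced complete bipartite graphs considered in~\cite{HHKLLW,Kri} show that at most a factor of $4$ is lost when $\alpha\ge1/2$.

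\begin{expl}\label{ex:bip}
Fix $1/2\le\alpha<1$ and $k\ge2$. An $m$-vertex subgraph of $K_{k,n}$ has average degree at most $m/2$ if $m<2k$, and at most $2k(1-k/m)$ if $m\ge 2k$. For each of the finitely many $m<k/(1-\alpha)$, this bound is less than $2\alpha k$. Since $d(K_{k,n})\to2k$ as $n\to\infty$, for large $n$ we have $c_\alpha(K_{k,n})\ge k/(1-\alpha)$, and so
\[\ell(K_{k,n})=2k\le2(1-\alpha)\cdot c_\alpha(K_{k,n}).\]
\end{expl}

\subsection{Application to Long's conjecture}
Long~\cite{Long} conjectured that average degree $d$ in a subgraph of a hypercube forces a path of length $2^d-1$. An approximate version was deduced from~\eqref{eq:original} in~\cite{HHKLLW}, for every Hamming graph $H(m,r)$, that is, every Cartesian power of a complete graph $K_r$ with $r\ge2$. The same deduction now gives a better constant.

\begin{cor}
If $G\subseteq H(m,r)$ has average degree $(r-1)D$ with $D\ge2$, then $\ell(G)>r^{D-1}/(2D)$. In particular, a subgraph of a hypercube with average degree $d\ge2$ has a cycle of length greater than $2^d/(4d)$.
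\end{cor}
\begin{proof}
By~\cite[Proposition~2]{STV}, every subgraph $F$ of $H(m,r)$ satisfies $d(F)\le(r-1)\log_r\abs{F}$. Hence $c_\alpha(G)\ge r^{\alpha D}$. Apply Theorem~\ref{thm:crux} with $\alpha=1-1/D$.
\end{proof}

\noindent\textbf{Organisation.} Section~\ref{sec:prelim} fixes the notation and defines hanging sets. The whole proof of Theorem~\ref{thm:crux} is in Section~\ref{sec:proof}, and it relies on no cited result. Section~\ref{sec:conc} discusses the constant.

\section{Preliminaries}\label{sec:prelim}
Graphs are finite and simple, and have at least one vertex. A graph $H$ has $\abs{H}$ vertices and $e(H)$ edges, so that $d(H)=2e(H)/\abs{H}$. For $X\subseteq V(H)$, the set $N_H(X)$ consists of the vertices outside $X$ with a neighbour in $X$. We identify components with their vertex sets. A path is ordered from its first vertex to its last, and may consist of a single vertex.

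\begin{defn}[Hanging set]\label{def:hang}
Let $P$ be a path in a graph $H$. A set $X\subseteq V(H)$ \emph{hangs from $P$} if it is a union of components of $H-V(P)$, each of which contains a neighbour of the last vertex of $P$. The empty union is allowed.
\end{defn}

\section{Cycles of length linear in crux}\label{sec:proof}
\subsection{A set with few neighbours}

\begin{lemma}\label{lem:hang}
Let $s>0$ be real and let $H$ be a connected graph with $\abs{H}\ge s+1$. Then there is a set $X\subsetneq V(H)$ with $s\le\abs{X}<2s+1$ and $\abs{N_H(X)}\le\ell(H)$.
\end{lemma}

\begin{proof}
Let $X$ be a smallest set of size at least $s$ that hangs from some path $P$. Such a set exists, because $V(H)\setminus\{x\}$ hangs from the one-vertex path $x$ for any vertex $x$. As $X$ avoids $P$, we have $X\ne V(H)$.

Let $v$ be the last vertex of $P$. Then $v\in N_H(X)\subseteq V(P)$. Let $u$ be the first vertex of $P$ in $N_H(X)$, let $C\subseteq X$ be a component of $H-V(P)$ containing a neighbour of $u$, and let $w\in C$ be a neighbour of $v$. See Figure~\ref{fig:hang}.

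If $u=v$, then $\abs{N_H(X)}=1\le\ell(H)$. Otherwise the segment of $P$ from $u$ to $v$, which contains $N_H(X)$, closes to a cycle through the connected set $C$. So again $\abs{N_H(X)}\le\ell(H)$.

The set $X\setminus C$ hangs from $P$. The set $C\setminus\{w\}$ hangs from the extended path $Pw$, since its components are components of $H-V(Pw)$, and each contains a neighbour of $w$ because $C$ is connected. Both sets are smaller than $X$, so both have size less than $s$. Hence
\[\abs{X}=\abs{X\setminus C}+\abs{C\setminus\{w\}}+1<2s+1.\qedhere\]
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw (0,0) node[left]{$P$} -- (2,0);
\draw (4,1.35) ellipse (1.8 and 0.6);
\node at (6.15,1.4) {$C$};
\draw[very thick] (2,0) -- (3,1.2) to[out=30,in=150] (5,1.2) -- (6,0) -- cycle;
\draw (4,-1.1) ellipse (0.7 and 0.33);
\draw (5.8,-1.1) ellipse (0.7 and 0.33);
\node at (7.25,-1.1) {$X\setminus C$};
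\draw (3.2,0) -- (3.7,-1.05);
\draw (6,0) -- (4.3,-1.05);
\draw (6,0) -- (5.8,-1.05);
\filldraw (2,0) circle (0.06) node[below]{$u$};
\filldraw (6,0) circle (0.06) node[right]{$v$};
\filldraw (5,1.2) circle (0.06) node[above right]{$w$};
\end{tikzpicture}
\caption{The bold cycle contains all neighbours of $X$. Removing $w$ splits $X$ into the hanging sets $X\setminus C$ and $C\setminus\{w\}$.}\label{fig:hang}
\end{figure}

\subsection{Proof of Theorem~\ref{thm:crux}}
\begin{proof}
Write $d=d(G)$ and $\ell=\ell(G)$, and set $s=\alpha\ell/(1-\alpha)$. Since
\[2s+1+\ell\le2(s+\ell)=\frac{2\ell}{1-\alpha},\]
it suffices to find an $\alpha$-crux with fewer than $2s+1+\ell$ vertices.

Let $H\subseteq G$ have the smallest order subject to $d(H)\ge d$. Then $H$ is connected, as one of its components has average degree at least $d$. If $\abs{H}<s+1$, then $H$ is the required crux. Otherwise let $X$ be given by Lemma~\ref{lem:hang} and put $F=H[X\cup N_H(X)]$, so that
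\[\abs{F}\le\abs{X}+\ell<2s+1+\ell.\]
The graph $F$ contains every edge of $H$ meeting $X$, and $d(H-X)<d$ by the choice of $H$. Thus
\[2e(F)\ge2e(H)-2e(H-X)>d\abs{H}-d\bigl(\abs{H}-\abs{X}\bigr)=d\abs{X}.\]
As $\abs{X}\ge s$, we obtain
\[d(F)>\frac{\abs{X}}{\abs{X}+\ell}\cdot d\ge\frac{s}{s+\ell}\cdot d=\alpha d,\]
so $F$ is the required crux.
\end{proof}

\section{Concluding remarks}\label{sec:conc}
The argument gives slightly more when $G$ is not a forest. The cycle in the proof of Lemma~\ref{lem:hang} also uses a vertex of $X$, so in both cases of that proof $\abs{N_H(X)}\le\ell(G)-1$. Running the proof of Theorem~\ref{thm:crux} with $\ell=\ell(G)-1$ gives $c_\alpha(G)<\frac{1+\alpha}{1-\alpha}(\ell(G)-1)+1$, and hence
\[\ell(G)>\frac{1-\alpha}{1+\alpha}\cdot c_\alpha(G).\]
As $\alpha\to1$, which is the range needed for Long's conjecture, this coefficient of $c_\alpha(G)$ is asymptotically twice the one in~\eqref{eq:kri}. For $\alpha<3-2\sqrt2$, the coefficient in~\eqref{eq:kri} remains the larger.

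By Example~\ref{ex:bip}, for $\alpha\ge1/2$ the best coefficient for graphs that are not forests lies between $\frac{1-\alpha}{1+\alpha}$ and $2(1-\alpha)$. We do not know whether the upper value is asymptotically correct as $\alpha\to1$.

\end{document}
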